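\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\allowdisplaybreaks

\begin{document}

\title{Absence of Trapped Elastic Waves\\ in a Perturbed Half-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the analogue of Kato's theorem on embedded eigenvalues for isotropic elastic waves below a free surface. Suppose that the density, the Lam\'e coefficients and the slope of the surface approach those of a homogeneous half-space at the rate $o(1/r)$, with matching conditions on derivatives at large depth. Then there is no eigenvalue. The rate cannot be relaxed to $O(1/r)$. We also exclude eigenvalues, at every frequency, for rapidly decreasing perturbations of a layered half-space.

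The main step is exponential decay of eigenfunctions. We obtain it by transforming shear waves into pressure waves and dividing by the Rayleigh function, using operators which preserve decay in the vertical direction.
\end{abstract}

\section{Introduction}

\subsection{Elastic waves below a free surface}

An isotropic elastic body filling a domain $\Omega\subseteq\R^3$ is described by its density $\rho$ and its Lam\'e coefficients $\lambda$ and $\mu$. A displacement $u$ produces the stress
\[\sigma(u)=\lambda(\dv u)I+\mu(\nabla u+\nabla u^T),\]
and a wave of frequency $\omega>0$ solves
\begin{equation}\label{lame}
\dv\sigma(u)+\omega^2\rho u=0.
\end{equation}
The surface is free if the normal stress vanishes on it. By a \emph{trapped wave} we mean a non-zero $u\in H^1(\Omega;\mathbb C^3)$ such that
\[\int_\Omega\sigma(u):\overline{\nabla v}=\omega^2\int_\Omega\rho\,u\cdot\overline v\qquad\text{for all }v\in H^1(\Omega;\mathbb C^3).\]

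In a homogeneous half-space, energy escapes at every frequency by pressure waves, by shear waves, and by Rayleigh waves running along the surface. The continuous spectrum is $[0,\infty)$. A trapped wave in a perturbed half-space would therefore give an embedded eigenvalue, and would destroy uniqueness in the scattering problem at that frequency.

\subsection{Embedded eigenvalues}

For scalar waves the basic result is due to Kato \cite{Kato}. It extends Rellich's theorem \cite{Rellich}, which covers compactly supported perturbations.

\begin{theorem}
Let $k>0$, and let $V$ be a continuous function in $\R^3$ with $V(X)=o(1/|X|)$. Then $(\Delta+k^2-V)u=0$ has no non-zero solution in $L^2(\R^3)$.
\end{theorem}

The example of von Neumann and Wigner \cite{NW} shows that $O(1/|X|)$ is not enough. A flexible method of proof, due to Froese and Herbst \cite{FH}, combines radial weights with the generator of dilations.

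In the whole space, taking the divergence and the curl reduces \eqref{lame} to Helmholtz equations, and scalar methods become available; see Weck \cite{Weck} and Sini \cite{Sini}. For small complex potentials, see \cite{CCF}.

\subsection{Earlier work on the half-space}

A free surface converts pressure waves and shear waves into each other. Their speeds differ, so the scalar weighted identities leave boundary terms which do not cancel. Nor can the surface be ignored: superpositions of evanescent waves are rapidly decreasing solutions in a half-space. This is why the Rellich theorem for cones in \cite{BFHT} requires an opening larger than $\pi$.

Dermenjian and Guillot \cite{DG} established the limiting absorption principle for a locally perturbed elastic half-space. Shimizu \cite{Shimizu} treated compact perturbations of a stratified space. Isozaki, Kadowaki and Watanabe \cite{IKW} described the far field of body and surface waves, again for local perturbations.

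The result closest to ours is Sini's \cite{Sini}. He excluded positive eigenvalues for local perturbations of the half-space, with coefficients that may vary in an unbounded part of the domain. His argument uses the horizontal Fourier transform and analyticity in the dual variable. For a scalar model with surface waves, the Robin half-space, Watanabe \cite{Watanabe} recently proved a Rellich theorem for solutions of the unperturbed problem near infinity.

To our knowledge, it has remained open whether eigenvalues are absent when the perturbation extends in all directions, including along the free surface, and decays more slowly than exponentially.

\subsection{What is proved, and how}

For a homogeneous background we settle this question with Kato's rate, which is optimal. For layered backgrounds we settle it for perturbations decaying faster than every power.

The proof has two halves. The first shows that a trapped wave decays exponentially. We use a transmutation $\T$ in the depth variable which turns shear waves into pressure waves and keeps their boundary values. Together with functions of the vertical derivative, it reduces the coupled boundary problem to scalar Dirichlet and Neumann problems and one Helmholtz equation on the surface. The scalar problems are handled by identities of Froese--Herbst type.

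Transmutations are classical \cite{Carroll}, as is the count of the zeros of the Rayleigh function \cite{Achenbach}. The point here is that all our operators use only values at greater depth. Hence they are bounded for every radial increasing weight, with a bound independent of the weight.

The second half shows that an exponentially decaying solution in a half-space vanishes, whatever the boundary condition. Vesalainen \cite{Vesalainen} proved half-space theorems of this kind for the Helmholtz equation with a source vanishing in the half-space. We finish as he does, with a weight that is linear in the depth and has large slope. An induction with convex weights first supplies the decay which that step needs.

\subsection{Notation}

Points are written $X=(x,z)\in\R^2\times\R$, where $z$ is the depth. We put $r=|X|$ and $\Hs=\{z>0\}$. For a displacement $u=(u',u_3)$ we put $U=|u|+|\nabla u|$. An unmarked norm is an $L^2$-norm. A function $\psi$ is \emph{rapidly decreasing} if $r^j\psi\in L^2$ for all $j$.

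We write $a\lesssim b$ for $a\le Cb$. Constants may depend on the medium and the frequency, but never on the parameters $\tau$, $n$ and $R$ of the weights below.

All densities and Lam\'e coefficients are real, bounded and measurable, and $\rho$, $\mu$ and $3\lambda+2\mu$ have positive lower bounds. Background coefficients carry the subscript $0$, and
\[\beta_0=|\rho-\rho_0|+|\lambda-\lambda_0|+|\mu-\mu_0|.\]
Domains are open and connected.

\section{The results}

\subsection{Absence of trapped waves}

We consider a homogeneous case and a layered case.
\begin{itemize}
\item[(H)] Outside some ball, $\Omega$ coincides with $\{z>h(x)\}$, where $h$ is Lipschitz, $h=o(1)$ and $\nabla h=o(1/|x|)$. The background coefficients are constant, and $\beta_0=o(1/r)$.
\item[(L)] Outside some ball, $\Omega$ coincides with $\{z>-d\}$, where $d>1$. The background coefficients depend only on $z$ and are constant for $z>-1$, and $\beta_0=O(r^{-j})$ for every $j$.
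\end{itemize}
In both cases we need some regularity at large depth.
\begin{itemize}
\item[(D)] In some half-space $\{z>b\}$ the background is constant, $\rho\in C^{0,1}$, $\lambda,\mu\in C^{1,1}$, and
\[\beta:=\beta_0+|\nabla\rho|+|\nabla\lambda|+|\nabla\mu|+|\nabla^2\lambda|+|\nabla^2\mu|=o(1/r).\]
\end{itemize}

\begin{theorem}\label{main}
Assume \textup{(H)} and \textup{(D)}, and let $\mu$ be locally Lipschitz. Then there is no trapped wave at any frequency $\omega>0$.
\end{theorem}

There is no smallness or sign condition, and the bounded part of $\Omega$ may contain arbitrary cavities. The rate of decay is optimal.

\begin{theorem}\label{sharp}
Let $\Omega=\Hs$, let $\lambda$ and $\mu$ be constant, and let $\omega,\rho_0>0$. There is a density $\rho\in C^2$ with $|\rho-\rho_0|+|\nabla\rho|=O(1/r)$ which admits a trapped wave of frequency $\omega$.
\end{theorem}

A layered medium may carry many Love and Rayleigh modes. The next theorem includes the frequencies at which these are cut off or have zero group velocity.

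\begin{theorem}\label{layered}
Assume \textup{(L)} and \textup{(D)}. Let $\mu$ be locally Lipschitz, except for jumps across finitely many horizontal planes, up to which it is Lipschitz from both sides. Then there is no trapped wave at any frequency $\omega>0$.
\end{theorem}

We do not know the optimal rate of decay in the layered case.

\subsection{Exponential decay and uniqueness in a half-space}

Theorems \ref{main} and \ref{layered} rest on the following two results.

\begin{theorem}\label{decay}
Assume \textup{(H)} or \textup{(L)}. Then every trapped wave satisfies $e^{\varepsilon r}u\in L^2(\Omega)$ for some $\varepsilon>0$.
\end{theorem}

\begin{theorem}\label{halfspace}
Assume \textup{(D)}. Let $u\in H^1_{\mathrm{loc}}$ solve \eqref{lame} in $\{z>b\}$, and suppose that $e^{\varepsilon r}u$ is square-integrable there for some $\varepsilon>0$. Then $u$ vanishes in $\{z>b\}$.
\end{theorem}

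We also use the following consequence of \cite[Theorem 1.2]{LNUW}.

\begin{theorem}\label{ucp}
Let $\mu$ be locally Lipschitz in a domain, and let $\lambda$ and $\rho$ be bounded. An $H^1_{\mathrm{loc}}$-solution of \eqref{lame} which vanishes in a non-empty open subset vanishes identically.
\end{theorem}

By Theorems \ref{decay} and \ref{halfspace}, a trapped wave vanishes at large depth. By Theorem \ref{ucp} it vanishes everywhere. A jump of $\mu$ is no obstacle, since on a side where $u=0$ we may replace $\mu$ locally by a Lipschitz extension from the other side. This proves Theorems \ref{main} and \ref{layered}.

\section{Proof of Theorem \ref{halfspace} via Carleman estimates}

\begin{lemma}\label{convex}
Let $k,\alpha>0$. Let $\eta\in(0,\alpha)$ be sufficiently small and $b$ sufficiently large, and put
\[\phi=\tau z+\alpha r+j\log(1+\eta r/j)+\gamma\log r,\]
where $\tau\ge\alpha$, $j\ge1$ and $\gamma\in\{0,1/2\}$. Then, for $\psi\in H^2$ with compact support in $\{z>b\}$,
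\[\bigl\|r^{-1/2}e^\phi(|\psi|+|\nabla\psi|)\bigr\|\lesssim\bigl\|e^\phi(\Delta+k^2)\psi\bigr\|.\]
The constant and the thresholds for $\eta$ and $b$ depend only on $k$ and $\alpha$.
\end{lemma}

\begin{proof}
Write $\phi=\tau z+\varphi(r)$. We have
\[\alpha\le\varphi'\le3\alpha,\qquad|r\varphi''|\le\eta+1/b,\qquad\tau\le|\nabla\phi|\le4\tau,\]
as well as $|\Delta\phi|\lesssim r^{-1}$ and $|\Delta^2\phi|\lesssim r^{-3}$. Put
\[V=e^\phi\psi,\qquad S=-\Delta-k^2-|\nabla\phi|^2,\qquad T=2\nabla\phi\cdot\nabla+\Delta\phi.\]
Then $(S+T)V=-e^\phi(\Delta+k^2)\psi$, and integration by parts gives the usual identity
\begin{align*}
\|(S+T)V\|^2={}&\|SV\|^2+\|TV\|^2+4\int\phi''(\nabla V,\overline{\nabla V})\\
&+\int\bigl(4\phi''(\nabla\phi,\nabla\phi)-\Delta^2\phi\bigr)|V|^2.
\end{align*}
Let $c=z/r$, let $\nabla_\perp$ be the part of the gradient orthogonal to $X$, and set
\[I=\int\frac{|\nabla V|^2+\tau^2|V|^2}r,\qquad I_\perp=\int\frac{|\nabla_\perp V|^2+\tau^2(1-c^2)|V|^2}r.\]
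The Hessian $\phi''$ equals $\varphi'/r$ on vectors orthogonal to $X$ and $\varphi''$ in the radial direction. Hence
\begin{equation}\label{c1}
\|(S+T)V\|^2\ge\|SV\|^2+\|TV\|^2+4\alpha I_\perp-C(\eta+1/b)I.
\end{equation}

Since $\nabla\phi\cdot\nabla V=(\varphi'+\tau c)\partial_rV+\tau e_z\cdot\nabla_\perp V$, we have
\[c|\nabla V|\lesssim|\nabla_\perp V|+|TV|+r^{-1}|V|.\]
Moreover, for $\theta=c^2/r$ and for $\theta=1/r$,
\[\int\theta\bigl(|\nabla V|^2-(k^2+|\nabla\phi|^2)|V|^2\bigr)=\re\int\theta\,SV\,\overline V+\frac12\int\Delta\theta\,|V|^2,\]
and the right-hand side is $O(\|SV\|^2+I/b)$. The first choice of $\theta$ bounds $\tau^2\int c^2|V|^2/r$, and therefore $\tau^2\int|V|^2/r$. The second then bounds $\int|\nabla V|^2/r$. Altogether,
\[I\lesssim I_\perp+\|SV\|^2+\|TV\|^2+I/b.\]
With \eqref{c1}, this gives $I\lesssim\|(S+T)V\|^2$ for small $\eta$ and large $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{halfspace}]
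By Theorem \ref{ucp} we may increase $b$ freely. Put $\alpha=\varepsilon/3$ and $\mathcal U=\sum_{|\gamma|\le3}|\partial^\gamma u|$. Interior elliptic regularity on unit balls gives $e^{3\alpha r}\mathcal U\in L^2(\{z>b\})$.

Equation \eqref{lame} reads
\[(\lambda+2\mu)\nabla\dv u-\mu\curl\curl u+(\nabla u+\nabla u^T)\nabla\mu+(\dv u)\nabla\lambda+\omega^2\rho u=0.\]
Let $Y=(\dv u,\curl u)$ and $Z=U+|\nabla Y|$, and take the divergence and the curl of this equation. Second derivatives of $u$ enter the third term only through
\[\nabla\mu\cdot(\Delta u+\nabla\dv u)\qquad\text{and}\qquad(\nabla\mu\cdot\nabla)\curl u.\]
Both are $O(\beta|\nabla Y|)$, because $\Delta u=\nabla\dv u-\curl\curl u$. So there are constants $k_i>0$ with
\begin{equation}\label{c2}
|(\Delta+k_i^2)Y_i|\lesssim\beta Z\quad(1\le i\le4),\qquad|(\Delta+k_0^2)u|\lesssim|\nabla Y|+\beta Z.
\end{equation}

Choose $\eta$ and $b$ so that Lemma \ref{convex} holds for all these $k_i$. Consider the statement
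\[\mathrm S(\tau):\qquad e^{\tau z+\alpha r}\mathcal U\text{ is rapidly decreasing in }\{z>b\}.\]
It holds for $\tau=\alpha$. Suppose that it holds for some $\tau\ge\alpha$. Let $\chi(z)$ be a cut-off supported in $z>b$ and equal to $1$ for $z\ge b+1$. By $\mathrm S(\tau)$ and approximation, Lemma \ref{convex} applies to $\chi Y_i$ with $\gamma=1/2$ and to $\chi u$ with $\gamma=0$.

The slab $b<z<b+1$ contributes at most $Me^{\tau(b+1)}$, with $M$ independent of $\tau$ and $j$. Let $\phi$ be the weight with $\gamma=0$. Taking norms over $z>b+1$ and using \eqref{c2}, we get
\begin{align*}
\|e^\phi\nabla Y\|&\lesssim\|r^{1/2}\beta e^\phi Z\|+Me^{\tau(b+1)},\\
\|r^{-1/2}e^\phi U\|&\lesssim\|e^\phi\nabla Y\|+\|\beta e^\phi Z\|+Me^{\tau(b+1)}.
\end{align*}
Since $r\beta\to0$, the terms containing $\beta$ are absorbed if $b$ was chosen large enough, independently of $\tau$ and $j$. Letting $j\to\infty$ gives
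\begin{equation}\label{c3}
\bigl\|r^{-1/2}e^{\tau z+(\alpha+\eta)r}u\bigr\|_{L^2(\{z>b+1\})}\lesssim Me^{\tau(b+1)}.
\end{equation}
As $z\le r$, this and interior regularity imply $\mathrm S(\tau+\eta/2)$; in the slab $b<z<b+2$ the original decay suffices. Thus \eqref{c3} holds for arbitrarily large $\tau$, which forces $u=0$ for $z>b+1$.
\end{proof}

\section{Preparations for the proof of Theorem \ref{decay}}

\subsection{Flattening, weights and smoothing}\label{smoothing}

After scaling, we may assume that $\mu_0=\omega^2\rho_0=1$ in $\Hs$. The shear wavenumber there is $1$, and the pressure wavenumber is $\kappa=(\lambda_0+2)^{-1/2}<1$. Put $m=\sqrt{1-\kappa^2}$.

Let $\Omega_0=\Hs$ in case (H) and $\Omega_0=\{z>-d\}$ in case (L). For $u\in H^1(\Omega_0)$ and a pair $f=(f_0,f_1)$, write $P_\pm u=f$ if
\[\int_{\Omega_0}\bigl(\sigma_0(u):\overline{\nabla v}\pm\omega^2\rho_0u\cdot\overline v\bigr)=\int_{\Omega_0}\bigl(\omega^2\rho_0f_0\cdot\overline v+f_1:\overline{\nabla v}\bigr)\]
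for all $v\in H^1(\Omega_0)$. A function $f_0$ is identified with $(f_0,0)$, so $P_-=P_+-2$.

In case (H), compose a trapped wave near infinity with the map
\[(x,z)\longmapsto\bigl(x,\,z+h(x)\chi(z/|x|)\bigr),\]
where $\chi$ is smooth, $\chi(0)=1$, and $\chi=0$ on $[1,\infty)$. Its differential is $I+o(1/r)$. In both cases, multiply by a cut-off vanishing in a large ball. We obtain $u\in H^1(\Omega_0)$ with
\begin{equation}\label{reduced}
P_-u=f\in L^2,\qquad|f|\le\beta_1U\quad\text{for large }r.
\end{equation}
Here $\beta_1=o(1/r)$ in case (H), and $\beta_1=O(r^{-j})$ for all $j$ in case (L). It suffices to prove that this $u$ decays exponentially.

Our weights are powers of
\[w=(R^2+r^2)^{1/2}.\]
We always assume that $R\ge K$ and that $R\ge Kn$ for every power $w^n$ which occurs, $K$ being a large constant. Then $|\nabla\log w^n|\le1/K$. For $n\ge0$ we put
\[\|\psi\|_{n,N}=\sum_{|\gamma|\le N}\|w^n\partial^\gamma\psi\|_{L^2(\Hs)},\qquad|\psi|_{n,N}=\sum_{|\gamma|\le N}\|w^n\partial_x^\gamma\psi\|_{L^2(\{z=0\})},\]
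and omit $N$ when it is $0$. Note that $|\psi|_{n,N}\lesssim\|\psi\|_{n,N+1}$.

By Korn's inequality, $P_+$ has an inverse $\G$. Let $W$ be a bounded positive weight with $|\nabla\log W|\le1/K$. Testing with $W^2\G f$ gives
\begin{equation}\label{ct}
\|W\G f\|+\|W\nabla\G f\|\lesssim\|Wf\|.
\end{equation}
By truncation this also holds for $W=w^n$. Elliptic regularity on unit cubes then gives $\|\G^Jf\|_{n,J}\lesssim_J\|w^nf\|$. In case (H) this uses regularity up to the free boundary; in case (L) it uses only interior regularity.

If $P_-u=f$, then $u=\G f+2\G u$. Hence $\tilde u=(2\G)^Ju$ satisfies
\begin{equation}\label{smooth}
P_-\tilde u=\tilde f:=(2\G)^Jf,\qquad u-\tilde u=\sum_{j=0}^{J-1}(2\G)^j\G f.
\end{equation}
Here $\tilde f$ is a function, so $\tilde u$ satisfies the free boundary condition. Below we perform finitely many operations on $\tilde u$ and $\tilde f$, each costing a fixed number of derivatives. We take $J$ larger than the total cost and treat these functions as smooth in $\overline\Hs$.

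\subsection{A scalar estimate with boundary terms}

\begin{lemma}\label{scalar}
Let $k>0$, let $K$ be large, and put $\nu=(n+1)^{1/2}$. Let $\psi$ and its derivatives up to order two be rapidly decreasing in $\Hs$, and put $\Phi=\|(\Delta+k^2)\psi\|_{n+1}$. Then:
\begin{itemize}
\item[\rm(i)] $\|\psi\|_{n,1}\lesssim\Phi+\nu^{1/2}|\psi|_{n+1/2,1}$.
\item[\rm(ii)] If $\psi=0$ at $z=0$, then $\nu^{1/2}|\partial_z\psi|_{n+1/2}\lesssim\Phi$.
\item[\rm(iii)] If $\partial_z\psi=0$ at $z=0$, then $\|\psi\|_{n,1}\lesssim\Phi$.
\item[\rm(iv)] For such functions on $\R^2$, $|\psi|_{n,1}\lesssim|(\Delta_x+k^2)\psi|_{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $V=w^n\psi$, $g=n/w^2$, $q=n(n+2)r^2/w^4$ and $A=X\cdot\nabla+3/2$. Then
\[F:=-w^n(\Delta+k^2)\psi=-\Delta V-(k^2+q)V+2gAV,\]
and $|q|+w|\nabla q|\lesssim K^{-2}$. Since $X$ is tangent to the boundary,
\begin{align*}
\re\int F\,\overline{AV}&=\|\nabla V\|^2+2\|g^{1/2}AV\|^2+\frac12\int(X\cdot\nabla q)|V|^2+\re\int_{z=0}\partial_zV\,\overline{AV},\\
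\re\int F\,\overline V&=\|\nabla V\|^2-\int(k^2+g^2r^2)|V|^2+\re\int_{z=0}\partial_zV\,\overline V.
\end{align*}
Set
\[E^2=\|V\|^2+\|\nabla V\|^2+\|g^{1/2}AV\|^2,\qquad E_0=|\psi|_{n+1/2,1},\qquad E_1=|\partial_z\psi|_{n+1/2}.\]
At $z=0$ we have $\partial_zV=w^n\partial_z\psi$. Also $\nu\|w^{-1}AV\|+\nu\|w^{-1}V\|\lesssim E$. The second identity bounds $k^2\|V\|^2$ in terms of $\|\nabla V\|^2$, so for large $K$ the two identities give
\begin{equation}\label{s1}
E^2\lesssim\nu^{-1}\Phi E+E_0E_1.
\end{equation}
This proves (iii). The same computation in the plane, with $A=x\cdot\nabla_x+1$, proves (iv).

Next we use the multiplier $w\partial_zV$:
\begin{align*}
&2\re\int\bigl(-\Delta V-(k^2+q)V\bigr)w\,\partial_z\overline V\\
&\qquad=\int_{z=0}w\bigl(|\partial_zV|^2-|\nabla_xV|^2+(k^2+q)|V|^2\bigr)+O(E^2).
\end{align*}
Since $\|wgAV\|\le\nu E$, we get $E_1^2\lesssim E_0^2+\nu E^2+\Phi E$. Therefore
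\[E_1\lesssim E_0+\nu^{1/2}E+\nu^{-1/2}\Phi.\]
Inserting this into \eqref{s1} yields $E\lesssim\nu^{-1}\Phi+\nu^{1/2}E_0$, which implies (i). If $E_0=0$, the last two bounds give (ii).
\end{proof}

The powers of $\nu$ in (i) and (ii) match. This allows us to feed the Neumann data of one problem into the Dirichlet data of another with constants independent of $n$.

\subsection{Functions of the vertical derivative}

Let $D=-\partial_z$, and let $a(s)$ be holomorphic and of polynomial growth in $\re s>0$. Given $\psi$ on $[0,\infty)$, extend it to $\R$, apply the Fourier multiplier $a(-i\zeta)$, and restrict to $[0,\infty)$. Call the result $a(D)\psi$.

By the Paley--Wiener theorem \cite[Theorem 19.2]{Rudin}, the multiplier preserves support in each half-line $(-\infty,t]$. Hence $a(D)\psi$ does not depend on the extension, and $a\mapsto a(D)$ is multiplicative. For bounded $a$ we also get
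\begin{equation}\label{tail}
\|a(D)\psi\|_{L^2(t,\infty)}\le\sup|a|\cdot\|\psi\|_{L^2(t,\infty)}\qquad(t\ge0).
\end{equation}

Let $\Lambda(s)=\sqrt{s^2+m^2}$, with positive real part. We write $\Lambda$ also for $\Lambda(D)$. Define
\[(\T\psi)(z)=\bigl(e^{-z\Lambda}\psi\bigr)(0).\]
These operators act on functions in $\Hs$ for each fixed $x$.

\begin{lemma}\label{transmutation}
The functions $\T\psi$ and $\psi$ have the same trace at $z=0$, and
\[D\T=\T\Lambda,\qquad(\Delta+\kappa^2)\T=\T(\Delta+1).\]
Moreover, $\|\T\psi\|_{n,N}\lesssim\|\psi\|_{n,N}$ and $\|a(D)\psi\|_{n,N}\lesssim\|\psi\|_{n,N+j}$, where $j$ depends only on $a$.
\end{lemma}

\begin{proof}
The function $\ell(s)=\Lambda(s)-s=m^2/(\Lambda(s)+s)$ is bounded and has positive real part. Put
\[\Psi_z=e^{-z\Lambda}\psi=(e^{-z\ell(D)}\psi)(\cdot+z),\]
so that $\T\psi(z)=\Psi_z(0)$. The identities follow from $\Psi_0=\psi$, $\partial_z\Psi_z=-\Lambda\Psi_z$ and $\Lambda^2=D^2+m^2$.

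In $L^2(0,\infty)$ we have $2\re\langle D\Psi,\Psi\rangle=|\Psi(0)|^2$. Plancherel's theorem, applied to the extension by zero, gives $\re\langle\ell(D)\Psi,\Psi\rangle\ge0$. Thus
\[\frac{d}{dz}\|\Psi_z\|^2\le-|\T\psi(z)|^2.\]
Integrating, and using \eqref{tail} with $a=e^{-t\ell}$, we obtain
\[\|\T\psi\|_{L^2(t,\infty)}\le\|\Psi_t\|\le\|\psi\|_{L^2(t,\infty)}.\]

Now $w^{2n}$ is non-decreasing in $z\ge0$, so it is a positive superposition of indicators of half-lines $(t,\infty)$. Hence the last inequality and \eqref{tail} hold, with the same constants, in the weighted norms. Derivatives are handled by the commutation rules, and an unbounded $a$ by factoring out a power of $1+s$.
\end{proof}

\subsection{The Rayleigh function}

Put
\[\mathcal R(s)=(1+2s^2)^2-4s(1+s^2)\Lambda(s).\]
If $\lambda_0\ne0$, let $\mathcal R_*=\mathcal R$. If $\lambda_0=0$, then $m^2=1/2$ and $1+2s^2=2\Lambda^2$, and we let
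\[\mathcal R_*=\mathcal R/(2\Lambda)=2\Lambda^3-2s(1+s^2).\]

\begin{lemma}\label{rayleigh}
We have $\mathcal R_*(s)=(s-s_0)\mathcal S(s)$, where $s_0>0$ and both $\mathcal S$ and $1/\mathcal S$ are holomorphic and of polynomial growth in $\re s>0$.
\end{lemma}

\begin{proof}
We have $\mathcal R(0)=1$, and $\mathcal R(s)=-2m^2s^2+O(1)$ at infinity. So there is a positive zero $s_0$.

For $0<t<m$, the number $\mathcal R(it)$ has real part $(1-2t^2)^2$ and non-zero imaginary part. For $t\ge m$,
\[\mathcal R(it)=(1-2t^2)^2+4t(1-t^2)\sqrt{t^2-m^2}.\]
This is positive for $m\le t\le1$ unless $t^2=m^2=1/2$. It is positive for $t>1$ because $4t^2(t^2-1)<(2t^2-1)^2$. Negative $t$ follow by conjugation.

Suppose that $m^2\ne1/2$. On the imaginary axis $\mathcal R$ is then non-zero and has non-negative real part. On a large semicircle its argument increases by $2\pi$. So $s_0$ is the only zero in $\re s\ge0$, and it is simple.

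If $m^2=1/2$, the same holds in $\re s>0$ by Hurwitz's theorem, and $\mathcal R_*$ does not vanish at $\pm im$. In both cases the bounds follow from continuity and the behaviour at infinity.
\end{proof}

\section{Proof of Theorem \ref{decay} in the homogeneous case}

\begin{proposition}\label{carleman}
Assume that the background is homogeneous and that $K$ is large. Let $u\in H^1(\Hs)$ and $f\in L^2$ have bounded support, with $P_-u=f$. Then
\[\|w^nU\|\lesssim\|w^{n+1}f\|\qquad\text{for all }n\ge0\text{ and }R\ge K(n+1).\]
\end{proposition}

By \eqref{ct} and \eqref{smooth}, it suffices to prove $\|\tilde u\|_{n,1}\lesssim\|\tilde f\|_{n+1,N}$ for some fixed $N$. In the next three subsections we write $u$ for $\tilde u$ and $f$ for $-\tilde f$. They are rapidly decreasing together with their derivatives.

\subsection{Pressure waves and shear waves}

Call a function $\psi$, built linearly from $u$, \emph{negligible} or \emph{controlled} if, respectively,
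\[\|\psi\|_{n+1,N}\lesssim\|f\|_{n+1,N+j}\qquad\text{or}\qquad\|\psi\|_{n,N}\lesssim\|f\|_{n+1,N+j}\]
for all $N$ and some fixed $j$. Both classes are preserved by derivatives, by $a(D)$ and by $\T$. Our aim is to show that $u$ is controlled.

Write $\psi\equiv\psi'$ if $\psi-\psi'$ is negligible. Write $\psi\doteq\psi'$ if $\psi-\psi'$ has the same trace at $z=0$ as some negligible function. Call $\psi$ a \emph{P-wave} if $(\Delta+\kappa^2)\psi\equiv0$, and an \emph{S-wave} if $(\Delta+1)\psi\equiv0$. The operator $\T$ maps S-waves to P-waves.

\begin{lemma}\label{control}
A P-wave or S-wave $\psi$ is controlled in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\psi\doteq0$;
\item[\rm(b)] $\partial_z\psi\doteq0$;
\item[\rm(c)] $\psi\doteq\partial_zG$, where $G$ is a P-wave with $G\doteq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Subtracting negligible functions, we may assume that the boundary relations hold exactly. In (b), if $\partial_z\psi$ has the trace of the negligible function $\eta$, we subtract $ze^{-z}\eta$.

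Now apply Lemma \ref{scalar} to tangential derivatives. Use (i) for (a), use (iii) for (b), and use (ii) followed by (i) for (c). Higher normal derivatives are bounded by means of the equation.
\end{proof}

The equation for $u$ is $\kappa^{-2}\nabla\dv u-\curl\curl u+u=f$. Put
\[p=-\kappa^{-2}\dv u,\qquad v=u-\nabla p=f+\curl\curl u.\]
Then
\begin{equation}\label{ps}
\dv v=-(\Delta+\kappa^2)p=\dv f,\qquad(\Delta+1)v=f+\nabla\dv f.
\end{equation}
So $p$ is a P-wave, the components of $v$ are S-waves, and $\dv v\equiv0$.

The tangential part of the free boundary condition is
\begin{equation}\label{b1}
2\nabla_x\partial_zp+\partial_zv'+\nabla_xv_3=0\qquad\text{at }z=0.
\end{equation}
The normal part is $-(1-2\kappa^2)p+2\partial_z^2p+2\partial_zv_3=0$. Put $B=1+2\Delta_x$. By \eqref{ps}, the normal condition and the horizontal divergence of \eqref{b1} become
\[Bp+2Dv_3\doteq0,\qquad2\Delta_x\partial_zp+Bv_3\doteq0.\]
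Therefore the P-waves
\[G_1=Bp+2\T Dv_3,\qquad G_2=2\Delta_x\partial_zp+\T Bv_3\]
satisfy $G_1\doteq G_2\doteq0$, and both are controlled. Using $\partial_z\T=-\T\Lambda$, we find
\begin{align}
\partial_zG_1-G_2&=\partial_zp-\T(2\Lambda D+B)v_3,\label{e1}\\
2\Delta_x\partial_zG_1-BG_2&=-\T(B^2+4\Delta_x\Lambda D)v_3\equiv-\T\mathcal R(D)v_3.\label{e2}
\end{align}
In the last step we used $\Delta_x\equiv-1-D^2$ on S-waves. If $\lambda_0=0$, then $\partial_z^2p\equiv-Bp/2$, and we also have
\begin{equation}\label{e3}
\partial_zG_2+\Delta_xG_1\equiv\T(2\Delta_xD-\Lambda B)v_3\equiv\T\mathcal R_*(D)v_3.
\end{equation}

Let $G=-2\Delta_xG_1$ if $\lambda_0\ne0$, and $G=G_2$ if $\lambda_0=0$. Then $G$ is a P-wave with $G\doteq0$. Taking traces in \eqref{e2} or \eqref{e3} gives
\begin{equation}\label{key}
\mathcal R_*(D)v_3\doteq\partial_zG.
\end{equation}
By Lemma \ref{control}(c), the S-wave $\mathcal R_*(D)v_3$ is controlled.

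\subsection{Division by the Rayleigh function}

Put $\psi=\mathcal S(D)v_3$ and $\psi_1=\mathcal R_*(D)v_3$, so that
\begin{equation}\label{ode}
\partial_z\psi+s_0\psi=-\psi_1.
\end{equation}
For $\gamma>0$ let $I_\gamma\varphi=\int_0^\infty e^{-\gamma z}\varphi\,dz$. We have $|I_\gamma\varphi|_{n,N}\lesssim\|\varphi\|_{n,N}$, and two integrations by parts give
\[(\Delta_x+k^2+\gamma^2)I_\gamma\varphi=I_\gamma(\Delta+k^2)\varphi+(\partial_z+\gamma)\varphi\big|_{z=0}.\]
Apply this to $\psi$ with $(k,\gamma)=(1,s_0)$, and to $G$ with $(k,\gamma)=(\kappa,\Lambda(s_0))$. In both cases $k^2+\gamma^2=1+s_0^2$. By \eqref{key} and \eqref{ode}, the two boundary terms cancel up to a negligible trace. Hence
\[\bigl|(\Delta_x+1+s_0^2)\bigl(I_{s_0}\psi+I_{\Lambda(s_0)}G\bigr)\bigr|_{n+1,N}\lesssim\|f\|_{n+1,N+j}.\]
This is the surface equation for the amplitude of the Rayleigh wave. Since $G$ is controlled, Lemma \ref{scalar}(iv) gives $|I_{s_0}\psi|_{n,N}\lesssim\|f\|_{n+1,N+j}$, with a larger $j$. The same bound holds for the trace of $\psi$, because \eqref{ode} implies
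\[\psi\big|_{z=0}=2s_0I_{s_0}\psi+I_{s_0}\psi_1.\]

Multiply \eqref{ode} by $w^{2n}\overline\psi$ and integrate. If $K\ge2/s_0$, we obtain $\|\psi\|_n\lesssim|\psi|_n+\|\psi_1\|_n$. The same applies to tangential derivatives, and \eqref{ode} bounds the normal ones. So $\psi$ is controlled. By Lemma \ref{rayleigh}, so is $v_3=\mathcal S(D)^{-1}\psi$.

\subsection{The remaining components}

The definition of $G_1$ shows that $Bp$ is controlled, and \eqref{e1} shows that $\partial_zp$ is controlled. If $\lambda_0\ne0$, then $2\kappa^2\ne1$, and $p$ is controlled because
\[(1-2\kappa^2)p\equiv Bp+2\partial_z^2p.\]
If $\lambda_0=0$, the P-wave $G_3=\Delta_xp+\T\Lambda v_3$ satisfies $2\partial_zG_3\equiv G_2\doteq0$. It is controlled by Lemma \ref{control}(b). Hence so are $\Delta_xp$ and $p=Bp-2\Delta_xp$.

Inserting the trace of \eqref{e1} into \eqref{b1}, we get
\[\partial_zv'+\nabla_x(1+4\Lambda D+2B)v_3\doteq\partial_z(-2\nabla_xG_1).\]
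By Lemma \ref{control}(c), $\partial_zv'$ is controlled. Hence so is $(\Delta_x+1)v'\equiv-\partial_z^2v'$.

Next, $\dv_xv'\equiv-\partial_zv_3$ is controlled. By \eqref{b1}, the S-wave $\partial_1v_2-\partial_2v_1$ has zero Neumann trace, so it is controlled too. These two functions determine $\Delta_xv'$ by differentiation. Thus $v'=(\Delta_x+1)v'-\Delta_xv'$ is controlled, and so is $u=\nabla p+v$. This proves Proposition \ref{carleman}.

\subsection{From the estimate to exponential decay}\label{exponential}

Return to the function $u$ of \eqref{reduced}. Let $\delta>0$ be small, and choose $R_0$ so that $|f|\le\delta U/r$ for $r\ge R_0$. For $n\ge0$ put
\[R=\max\{R_0,K(n+1)\},\qquad I(L)=\int_{r\le L}w^{2n}U^2.\]

For $L\ge R$, apply Proposition \ref{carleman} to $\chi(r/L)u$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The cut-off adds source terms of size $O(U/L)$, supported in $L\le r\le2L$. We have $w\le2R$ for $r\le R$ and $w\le2r$ for $r\ge R$. Thus
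\[I(L)\le C(2R)^{2n+2}\|f\|^2+C\delta^2I(2L)+C\bigl(I(2L)-I(L)\bigr).\]
Fix $\delta$ with $C\delta^2\le1/2$, and put $M=2C(2R)^{2n+2}\|f\|^2$. Then
\[I(L)\le M+(2C+1)\bigl(I(2L)-I(L)\bigr).\]
Define $\theta>0$ by $2^{4\theta}=1+1/(2C+1)$; it is independent of $n$. The last inequality says that
\[I(2L)-M\ge2^{4\theta}\bigl(I(L)-M\bigr).\]
So either $I(L)\le M$ for all $L$, or $I(L)$ grows at least like $L^{4\theta}$.

If $r^{n'}U\in L^2$ for some $n'\ge\max\{n-\theta,0\}$, then $I(L)=O(L^{2\theta})$, and the first alternative holds. Starting from $n'=0$, induction gives it for every $n$. Consequently
\[\|r^nU\|\le C_1^{n+1}n!\qquad(n=0,1,2,\ldots)\]
for some $C_1$. Summing the exponential series, we get $e^{\varepsilon r}U\in L^2$ for $\varepsilon<1/C_1$.\qed

\section{Proof of Theorem \ref{decay} in the layered case}

In \eqref{reduced} the source $f$ is now rapidly decreasing, and we may lose a fixed power of $w$.

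\begin{proposition}\label{layerestimate}
For a layered background there are $N$ and $K$ with the following property. If $u\in H^1(\Omega_0)$ and $P_-u=f$ is rapidly decreasing, then
\[\|w^nU\|\lesssim\|w^{n+N}f\|\qquad\text{for all }n\ge0\text{ and }R\ge K(n+N).\]
\end{proposition}

This implies the theorem. Indeed, for $R$ above a fixed threshold, the part of the right-hand side coming from $r\ge R$ is absorbed by \eqref{reduced}. This leaves $\|r^nU\|\lesssim(2R)^{n+N}$, and we conclude as in Section \ref{exponential}.

\subsection{Eliminating the depth variable}

Let $\mathcal O$ be the ring of entire functions of exponential type of $\xi\in\mathbb C^2$, acting as Fourier multipliers in $x$. For $a\in\mathcal O$, the operator $ae^{\Delta_x}$ has a convolution kernel decaying faster than any exponential. It is therefore bounded in all our weighted norms. Put $u^\flat=e^{\Delta_x}\tilde u$.

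Call $\psi$ \emph{tame} if there is a $j$ such that, for every $a\in\mathcal O$, the function $a\psi$ and its derivatives satisfy $\|a\psi\|_{n,N}\lesssim\|w^{n+j}f\|$ for all $n$. The convention of Section \ref{smoothing} on derivatives remains in force. The function $e^{\Delta_x}\tilde f$ is tame, and tameness is preserved by $\mathcal O$, $D$, $\Lambda$ and $\T$.

We need the following fact about functions $\psi$ built from $u^\flat$ by these operations.
\begin{itemize}
\item[($*$)] If $k\in\{1,\kappa\}$, $(\Delta+k^2)\psi$ is tame, and $\psi$ has the trace of a tame function, then $\psi$ is tame.
\end{itemize}
To see this, subtract that function, and extend $a\psi$ oddly to $\R^3$. We get an $L^2$-solution of the Helmholtz equation with a rapidly decreasing source. The Fourier transform of the source is smooth. It vanishes on the sphere of radius $k$, since its quotient by the symbol lies in $L^2$. The quotient is therefore smooth, with derivatives in $L^2$. So $a\psi$ is rapidly decreasing, as are its first two derivatives, and Lemma \ref{scalar}(i) applies.

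Now take the horizontal Fourier transform. The displacement and the traction $\sigma_0(u^\flat)e_z$ form a vector $Y(\xi,z)\in\mathbb C^6$. It solves the usual first-order system in $z$, with a source coming from $e^{\Delta_x}\tilde f$. The coefficient matrix is polynomial in $\xi$ and bounded in $z$. It becomes $O(1+|\xi|)$ when the displacement is scaled by $1+|\xi|$. Hence the propagators within $[-d,0]$ have entries in $\mathcal O$, uniformly in $z$.

Let $\mathcal B(\xi)$ be the $3\times6$ matrix which maps Cauchy data at $z=0$ to the traction at $z=-d$, for the system without source. By the boundary condition, $\mathcal BY(\cdot,0)$ is an integral of the source over the layer. After multiplication by $e^{-z}$ it becomes tame, so it is the trace of a tame function.

In $\Hs$ write $u^\flat=\nabla p+v$ as before. By \eqref{ps}, the functions $(\Delta+\kappa^2)p$, $(\Delta+1)v$ and $\dv v$ are tame. Define a vector $\mathsf a(\xi,t)$ and a matrix $\mathsf b(\xi,s)$ as follows. Applying $\mathcal B$ to the Cauchy data of $\nabla e^{i\xi\cdot x-tz}$ gives $\mathsf a(\xi,t)$. Applying it to those of $ce^{i\xi\cdot x-sz}$, where $c\in\mathbb C^3$, gives $\mathsf b(\xi,s)c$. Both are polynomials in the last variable with coefficients in $\mathcal O$. The vector
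\[G=\mathsf a(D)p+\T\mathsf b(D)v\]
has trace $\mathcal BY(\cdot,0)$, so it is tame by $(*)$.

Denote the rows of $\mathsf b$ by $\mathsf b_i$. For $i=1,2$,
\[\mathsf a_3(D)G_i-\mathsf a_i(D)G_3=\T\bigl(\mathsf a_3(\Lambda)\mathsf b_i(D)-\mathsf a_i(\Lambda)\mathsf b_3(D)\bigr)v.\]
Since $\T$ preserves traces, $(*)$ shows that the function to which $\T$ is applied here is tame. Let $\mathcal C(\xi,s,t)$ be the matrix whose first two rows are $\mathsf a_3(t)\mathsf b_i(s)-\mathsf a_i(t)\mathsf b_3(s)$, $i=1,2$, and whose third row is the symbol of the divergence. Then $\mathcal C(\xi,D,\Lambda)v$ is tame. By Cramer's rule, so is $\det\mathcal C(\xi,D,\Lambda)\,v$.

The products
\[\mathcal N_1=\prod_{\pm,\pm}\det\mathcal C(\xi,\pm s,\pm t),\qquad\mathcal N_2=\mathsf a_3(\xi,t)\,\mathsf a_3(\xi,-t)\]
are polynomials in $s^2$ and $t^2$. Substituting $s^2=\xi\cdot\xi-1$ and $t^2=\xi\cdot\xi-\kappa^2$, we regard them as elements of $\mathcal O$. Modulo tame functions, these substitutions describe the action of $D^2$ and $\Lambda^2$ on $v$, and the second describes that of $D^2$ on $p$. Thus $\mathcal N_1v$ is tame. The formula for $G_3$ then shows that $\mathcal N_1\mathsf a_3(D)p$ is tame, and hence so is $\mathcal N_1\mathcal N_2p$.

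Horizontal rotations conjugate $\mathcal C$ and leave $\mathsf a_3$ unchanged. Therefore $\mathcal N_1\mathcal N_2=\mathcal N(\xi\cdot\xi)$ for an entire function $\mathcal N$ with $|\mathcal N(y)|\le Ce^{C|y|^{1/2}}$. We have shown that $\mathcal N(-\Delta_x)u^\flat$ is tame. Propagating its Cauchy data into the layer, we obtain
\begin{equation}\label{norm}
\|w^na\,\mathcal N(-\Delta_x)u^\flat\|_{L^2(\Omega_0)}\lesssim\|w^{n+j}f\|\qquad(a\in\mathcal O).
\end{equation}

We claim that $\mathcal N(0)\ne0$. At $\xi=0$ the three components decouple into real Sturm--Liouville equations
\[(cy')'+\omega^2\rho_0y=0,\qquad c=\mu_0\ \text{ or }\ c=\lambda_0+2\mu_0.\]
Correspondingly, $\mathcal C$ is diagonal, with entries $\mathsf a_3\mathsf b_{11}$, $\mathsf a_3\mathsf b_{22}$ and $-s$, where $s=\pm i$ and $t=\pm i\kappa$. Each of $\mathsf a_3$, $\mathsf b_{11}$ and $\mathsf b_{22}$ is the value $cy'(-d)$ for a solution which in $z>0$ is a non-zero multiple of $e^{\pm i\kappa z}$ or $e^{\pm iz}$. The flux $\operatorname{Im}(cy'\overline y)$ of such a solution is a non-zero constant. So none of these values vanishes, and the claim follows.

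\subsection{Division by the symbol}

Fix a small $\epsilon>0$. Choose a continuous function $\theta$ on $[0,\infty)$, supported in some $[0,y_0]$, with $|\theta(y)-e^{-\epsilon y}|\le\epsilon$. Factor $\mathcal N=Q\mathcal N_0$, where the polynomial $Q$ collects the zeros of $\mathcal N$ in $[0,y_0]$. All these zeros are positive.

Polynomials multiplied by $e^{-y}$ are dense in $C_0[0,\infty)$, and $\mathcal N_0e^{-y}$ is bounded. Approximating $\theta e^y/\mathcal N_0$, we find a polynomial $\pi$ such that
\[\Xi(y)=\pi(y)\mathcal N_0(y)e^{-2y}\qquad\text{satisfies}\qquad|\Xi(y)-e^{-\epsilon y}|\le2\epsilon\quad(y\ge0).\]
Now
\[Q(-\Delta_x)\Xi(-\Delta_x)\tilde u=\pi(-\Delta_x)e^{\Delta_x}\mathcal N(-\Delta_x)u^\flat,\]
and \eqref{norm} bounds the right-hand side.

We remove the factors of $Q$ one at a time, for almost every fixed $z$. The Fourier argument used for $(*)$, now in the plane, gives rapid decay. Lemma \ref{scalar}(iv), with $R^2+z^2$ in place of $R^2$, gives the estimate. Each factor costs one power of $w$. Using also \eqref{ct} and \eqref{smooth}, we conclude that
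\begin{equation}\label{low}
\|w^n\Xi(-\Delta_x)u\|\lesssim_\epsilon\|w^{n+N}f\|\qquad\text{with }N=j+\deg Q.
\end{equation}

It remains to treat $u-\Xi(-\Delta_x)u$. Let $W=\min\{w^n,L\}$ with $L>0$. From $u=\G f+2\G u$, \eqref{ct} and the form of the heat kernel,
\[\|W\nabla u\|\le C(\|Wu\|+\|Wf\|),\qquad\|W(u-e^{\epsilon\Delta_x}u)\|\le C\epsilon^{1/2}\|W\nabla u\|.\]
Here $C$ is independent of $\epsilon$, $L$ and large $K$.

The operator $e^{\epsilon\Delta_x}-\Xi(-\Delta_x)$ has norm at most $2\epsilon$ on $L^2$, and its kernel $k$ decays faster than any exponential. Conjugation by $W$ changes it by an operator of norm at most $\int|k(x)|(e^{|x|/K}-1)\,dx$. This is below $\epsilon$ for large $K$. Together with \eqref{low}, these bounds give
\[\|Wu\|\le C\epsilon^{1/2}\|Wu\|+C_\epsilon\|w^{n+N}f\|.\]
Choose $\epsilon$ first and $K$ afterwards. The first term on the right is finite and can be absorbed. Letting $L\to\infty$ and using the bound for $\nabla u$ proves Proposition \ref{layerestimate}.\qed

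\section{Proof of Theorem \ref{sharp}}

We adapt the construction of \cite{NW} to torsional waves. Normalize so that $\mu=\omega=\rho_0=1$, and take
\[u=r^{-2}y(r)\,(-x_2,x_1,0).\]
Then $\dv u=0$ and $u_3=0$, and $u$ is even in $z$. So the free boundary condition holds at $z=0$. For a radial density, \eqref{lame} reduces to
\[y''+(\rho-2r^{-2})y=0.\]

The function $y_0=r^{-1}\sin r-\cos r$ solves this equation with $\rho=1$. For $A>0$ put
\[F=A+\int_0^ry_0(t)^2\,dt,\qquad y=\frac{y_0}F,\qquad\rho=1+\frac{4y_0y_0'}F-\frac{2y_0^4}{F^2}.\]
Direct differentiation shows that $y$ solves the equation with this density.

Near the origin, $y_0$ is $r^2$ times an even analytic function, so $u$ and $\rho$ are $C^2$. The functions $y_0$, $y_0'$ and $y_0''$ are bounded, and $F\sim r/2$. Hence $\rho\ge1/2$ if $A$ is large, and $|\rho-1|+|\nabla\rho|=O(1/r)$. Finally, $U=O(r^{-2})$, so $u\in H^1(\Hs)$.\qed

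\end{document}
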